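\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shW}{\mathcal{W}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\N}{\operatorname{N}}
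\newcommand{\Sha}{\operatorname{Sh}}

\begin{document}
\title[The number of minimal models]
{Unbounded numbers of minimal models with fixed topological invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension $n\geq 7$ the number of minimal models of a smooth projective variety of general type is not bounded by its Betti numbers, or even by its rational cohomology ring. We also enumerate the minimal models of a series of diffeomorphic threefolds of Kodaira dimension $1$. Their number is unbounded, which disproves a conjecture of Cascini and Lazi\'c in its original form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To determine how many minimal models a smooth projective variety $X$ has is a basic problem of birational geometry. A surface has at most one, but from dimension $3$ on new models arise by flops. The number $m(X)$ of isomorphism classes of minimal models is expected to be finite. This was proved by Kawamata and Matsuki \cite{KMat} for threefolds of general type, by Kawamata \cite{Kaw} for threefolds of positive Kodaira dimension, and by Birkar, Cascini, Hacon and McKernan \cite{BCHM} for all varieties of general type.

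One can then ask what this number depends on. Cascini and Lazi\'c \cite[\S 1]{CL} conjectured that for a smooth projective threefold it is determined by the topology. The strongest result in this direction is due to Martinelli, Schreieder and Tasin \cite[Corollary 3]{MST}: if $X$ is a smooth projective \emph{threefold} of \emph{general type}, then $m(X)$ is bounded in terms of the Betti numbers of $X$. They bound $m(X)$ by the volume, which they can do in every dimension, and then use the bound of Cascini and Tasin \cite{CT} for the volume of a threefold. The influence of the topology on $m(X)$ for varieties of general type of arbitrary dimension is among the open problems collected by Bisi, Cascini and Tasin \cite{BCT}.

Our aim is to decide whether the two hypotheses in the theorem of Martinelli, Schreieder and Tasin are needed. It turns out that both are. Our main result concerns the dimension.

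\begin{theorem}\label{thm:A}
For every $n\geq 7$ there is a sequence $X_1,X_2,\dots$ of smooth projective varieties of general type and dimension $n$ such that
\begin{itemize}
\item[(i)] the graded rings $H^*(X_k,\QQ)$, together with their Hodge structures, are all isomorphic;
\item[(ii)] $m(X_k)\to\infty$ as $k\to\infty$.
\end{itemize}
In particular, neither the Betti numbers nor the Hodge numbers bound the number of minimal models of a variety of general type.
\end{theorem}

This is a consequence of Propositions \ref{prop:cohX} and \ref{prop:manyX}. We do not claim that the $X_k$ are homeomorphic. For varieties of general type of dimension at least $4$ we do not know whether the homeomorphism type bounds $m(X)$, and the question for Betti numbers remains open in dimensions $4$, $5$ and $6$.

For threefolds which are not of general type, even the deformation type gives no bound.

\begin{theorem}\label{thm:B}
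There is a smooth projective threefold $V_0$ of Kodaira dimension $1$ with $m(V_0)=1$ and the following property. For every prime $p\geq 5$ there is a smooth projective threefold which is deformation equivalent, and hence diffeomorphic, to $V_0$ and has exactly
\[ \frac{(p-1)(p+7)}{12} \]
minimal models up to isomorphism.
\end{theorem}

This follows from Proposition \ref{prop:twist} and Theorem \ref{thm:count}. Deformations are understood in the sense of compact complex manifolds. Thus the conjecture of \cite{CL}, which is stated there without a restriction on the Kodaira dimension, is false, even if one only asks for an upper bound.

The difficulty in Theorem \ref{thm:A} is that we need many flopping loci with pairwise non-proportional curve classes, while the cohomology must not grow. We achieve this in three steps. We first lift $k$ of the $(-1)$-curves of a fixed rational surface to disjoint contractible curves on a $\PP^1$-bundle $Z$. We then turn them into flopping curves on a cyclic cover $Y\to Z$ of general type, whose branch divisors contain them. This cover has large cohomology, which we finally remove by passing to a flat $Y$-bundle over a fourfold whose twisted cohomology vanishes.

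The paper is organised as follows. In Section \ref{sec:models} we recall how the birational automorphism group acts on the ample cones of marked minimal models. In Section \ref{sec:fourfold} we construct the fourfold (Proposition \ref{prop:acyclic}). Birationally it is a $(\ZZ/3)^2$-cover of a product of four elliptic curves, of the kind considered by Debarre, Jiang and Lahoz \cite[Example 4.1]{DJL}, who generalise an example of Ein and Lazarsfeld \cite[Example 1.13]{EL}. These varieties have vanishing holomorphic Euler characteristic, and we need a topological vanishing statement on a smooth model. Section \ref{sec:curves} contains the construction of $Z$ and $Y$ (Propositions \ref{prop:Z} and \ref{prop:Y}), and in Section \ref{sec:gentype} we prove Theorem \ref{thm:A}. We note that quotients of products have also been used to kill unwanted cohomology by Corr\^ea and Koll\'ar \cite{CK}.

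The last two sections are independent of Sections \ref{sec:fourfold}--\ref{sec:gentype}. In Section \ref{sec:twists} we apply Kodaira's twisting construction \cite{Kod} to the fibre product of an elliptic $K3$ surface with itself and compute the relative ample cones (Proposition \ref{prop:ample}). Fibre products of elliptic surfaces were studied by Schoen \cite{Sch}, and their flops by Namikawa \cite{Nam}. In Section \ref{sec:count} we enumerate the minimal models of the twists.

All varieties are defined over $\CC$.

\section{Minimal models and their ample cones}\label{sec:models}

\subsection{Marked models}
We use the terminology of \cite{KM}.

\begin{definition}
A \emph{minimal model} of $X$ is a projective variety $X'$, birational to $X$, with $\QQ$-factorial terminal singularities and $K_{X'}$ nef. A \emph{marking} is a birational map $\phi'\colon X\dashrightarrow X'$. Two marked minimal models $(X',\phi')$ and $(X'',\phi'')$ are \emph{distinct} if $\phi''\circ(\phi')^{-1}$ is not an isomorphism.
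\end{definition}

A birational map between minimal models is an isomorphism in codimension $1$, and the two canonical divisors have the same pullback to a common resolution, see \cite[\S 3.8]{KM}. Taking strict transforms identifies the spaces $\N^1$ of divisors modulo numerical equivalence. If the strict transform of some ample divisor is ample, then the map is an isomorphism, and the same holds for relatively ample divisors over a common base \cite[Lemma 1.5]{Kaw}. Hence distinct marked minimal models have disjoint ample cones.

\subsection{Action of $\Bir(X)$}
The following lemma allows us to pass from marked models to isomorphism classes.

\begin{lemma}\label{lem:orbits}
Let $X$ be a smooth projective variety of general type with $b_2(X)=b$. If $X$ has $r$ distinct marked minimal models, then $m(X)\geq 3^{-b^2}r$.
\end{lemma}

\begin{proof}
Fix a marked minimal model $X'$. The map $X\dashrightarrow X'$ extracts no divisors, so $\rho=\dim\N^1(X')_\QQ\leq b$. The group $\Bir(X)$ is finite and acts on $\N^1(X')_\QQ$. By Minkowski's lemma a finite subgroup of $\GL_\rho(\QQ)$ embeds into $\GL_\rho(\ZZ/3)$, so the image of $\Bir(X)$ has at most $3^{b^2}$ elements.

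Suppose that two marked minimal models have isomorphic underlying varieties. Composing an isomorphism with the two markings, we obtain an element of $\Bir(X)$ which maps one ample cone to the other. Hence each isomorphism class accounts for at most $3^{b^2}$ marked models.
\end{proof}

\section{A fourfold with vanishing twisted cohomology}\label{sec:fourfold}

Let $E$ be an elliptic curve and let $L$ be a non-trivial complex local system of rank $1$ on $E$. Then $H^*(E,L)=0$. All varieties in this section come with a morphism to $E$, and we denote the pullback of $L$ again by $L$. Automorphisms over $E$ act on the cohomology with coefficients in $L$.

\subsection{Construction}
Let $\omega=e^{2\pi i/3}$. Choose a line bundle of degree $1$ on $E$ and a section $s$ of its cube with three simple zeros. The equation $w^3=s$ defines a triple cover $\Sigma\to E$ of genus $4$. The automorphism $\tau\colon w\mapsto\omega w$ has three fixed points and acts on their tangent spaces by $\omega$. We map $\Sigma^3$ to $E$ by adding the images of the three coordinates.

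\begin{construction}
Blow up $\Sigma^3$ in the $27$ fixed points of $(\tau,\tau,\tau)$ and let $Q$ be the quotient of the blow-up by this automorphism. The fixed locus on the blow-up is a divisor, so $Q$ is smooth. It is the crepant resolution of the $\frac13(1,1,1)$ points of $\Sigma^3/\langle(\tau,\tau,\tau)\rangle$, and hence $K_Q$ is nef and big. We denote by $\sigma$ the automorphism of $Q$ induced by $(1,\tau,\tau^2)$.
\end{construction}

\begin{lemma}\label{lem:Q}
The following holds:
\begin{itemize}
\item[(i)] The fixed locus of $\sigma$ is a disjoint union of curves which map isomorphically to $E$. The eigenvalues of $\sigma$ on their normal bundles are $\omega$ and $\omega^2$.
\item[(ii)] The automorphism $\sigma$ acts trivially on $H^*(Q,L)$.
\end{itemize}
\end{lemma}

\begin{proof}
A point of $Q$ outside the exceptional planes is fixed by $\sigma$ if and only if its preimages in $\Sigma^3$ are fixed by one of
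\[ (1,\tau,\tau^2),\qquad (\tau,\tau^2,1),\qquad (\tau^2,1,\tau). \]
The fixed loci of these automorphisms consist of the copies of $\Sigma$ on which two of the three coordinates are fixed points of $\tau$, and the normal eigenvalues are $\omega,\omega^2$. On an exceptional plane $\sigma$ acts as $\operatorname{diag}(1,\omega,\omega^2)$, and its three fixed points are the tangent directions of these curves. So the fixed locus of $\sigma$ is the union of the images of their strict transforms, each of which is a copy of $\Sigma/\langle\tau\rangle=E$. They are disjoint because the fixed locus is smooth. This proves (i).

By the blow-up formula, $H^*(Q,L)$ is the direct sum of the $(\tau,\tau,\tau)$-invariant part of
\[ H^*(\Sigma^3,L)=H^*(\Sigma,L)^{\otimes 3} \]
and of the groups $H^2$ and $H^4$ of the exceptional planes. Each plane is preserved by $\sigma$ and maps to a point of $E$, so $\sigma$ acts trivially on the latter summands. Since $H^*(\Sigma,L)^\tau=H^*(E,L)=0$, the only eigenvalues of $\tau$ on $H^*(\Sigma,L)$ are $\omega$ and $\omega^2$. A tensor product of eigenvectors with eigenvalues $\omega^i,\omega^j,\omega^l$, where $i,j,l\in\{1,2\}$, is invariant under $(\tau,\tau,\tau)$ only if $i=j=l$. In that case $\sigma$ acts on it by $\omega^{j+2l}=1$.
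\end{proof}

\begin{construction}
Let $P=\Sigma\times Q$, which we map to $E$ by the sum of the two given morphisms. Put $\beta=(\tau,\sigma)$ and
\[ F_{\min}=P/\langle\beta\rangle. \]
By Lemma \ref{lem:Q} the fixed locus of $\beta$ is a disjoint union of copies of $E$ with normal eigenvalues $\omega,\omega,\omega^2$. The singularities of $F_{\min}$ are therefore of transversal type $\frac13(1,1,2)$, which is terminal \cite[\S 5]{Reid}. As $P\to F_{\min}$ is \'etale in codimension $1$, the canonical divisor of $F_{\min}$ is nef and big. So $F_{\min}$ is a minimal model of general type.

Now blow up $P$ in the fixed locus of $\beta$. Over each fixed curve the new fixed locus has two components, the projectivisations of the two eigenbundles. One is a $\PP^1$-bundle over $E$, with normal eigenvalues $\omega,\omega$. The other is a copy of $E$, with normal eigenvalues $\omega^2,\omega^2,\omega^2$. Let $\widetilde P$ be obtained by blowing up all these components. Since $\beta$ acts by scalars on their normal bundles, its fixed locus on $\widetilde P$ is a divisor. Hence
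\[ F=\widetilde P/\langle\beta\rangle \]
is a smooth projective fourfold, with morphisms $F\to F_{\min}\to E$, the first of which is birational.
\end{construction}

\subsection{Cohomology}

\begin{proposition}\label{prop:acyclic}
We have $H^*(F,L)=0$ for every non-trivial local system $L$ of rank $1$ on $E$.
\end{proposition}

\begin{proof}
The centres of the two blow-ups are unions of copies of $E$ and of $\PP^1$-bundles over $E$. Their cohomology with coefficients in $L$ vanishes, so $H^*(\widetilde P,L)=H^*(P,L)$. It follows that
\[ H^*(F,L)=\bigl(H^*(\Sigma,L)\otimes H^*(Q,L)\bigr)^\beta. \]
By Lemma \ref{lem:Q}(ii) this equals $H^*(\Sigma,L)^\tau\otimes H^*(Q,L)=0$.
\end{proof}

\begin{corollary}\label{cor:covers}
For every finite cyclic group $G$ there is an \'etale $G$-cover $F'_{\min}\to F_{\min}$ whose pullback $F'\to F$ induces an isomorphism $H^*(F,\QQ)\cong H^*(F',\QQ)$. In particular, $F'$ is connected and $G$ acts trivially on $H^*(F',\QQ)$.
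\end{corollary}

\begin{proof}
Pull back an isogeny $E'\to E$ with kernel $G$. The characters $\chi$ of $G$ define local systems $L_\chi$ on $E$, which are non-trivial for $\chi\neq1$. Hence
$H^*(F',\CC)=\bigoplus_\chi H^*(F,L_\chi)=H^*(F,\CC)$.
\end{proof}

\begin{remark}\label{rem:higher}
By the K\"unneth formula the corollary remains true if we multiply $F$ and $F_{\min}$ by a product of curves of genus $2$. We thus have such varieties in every dimension at least $4$.
\end{remark}

\section{$(-1)$-Curves and flopping curves}\label{sec:curves}

\subsection{$(-1)$-Curves}
We fix once and for all a rational elliptic surface $S$ all of whose fibres are irreducible. Let $O$ be the zero section and $\Phi$ the class of a fibre. The divisor $H_0=O+2\Phi$ is ample by the Nakai--Moishezon criterion.

\begin{lemma}\label{lem:sections}
For every $k$ there are $k$ distinct $(-1)$-curves $\Gamma_1,\dots,\Gamma_k$ on $S$ which have the same degree with respect to $H_0$.
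\end{lemma}

\begin{proof}
Every section is a $(-1)$-curve. The Mordell--Weil lattice of $S$ is $E_8$, and a section $\Gamma\neq O$ has norm $2+2\,\Gamma.O$, see \cite[\S\S 8, 10]{Shi}. So sections of the same positive norm have the same degree. The lattice $E_8$ has $240\sum_{d\mid r}d^3$ vectors of norm $2r$, and this number is unbounded.
\end{proof}

Being distinct irreducible curves of negative self-intersection, the $\Gamma_i$ have pairwise non-proportional numerical classes. In general they meet each other. We shall separate them on a $\PP^1$-bundle over $S$.

\subsection{Construction of a $\PP^1$-bundle}

\begin{construction}\label{con:Z}
Let $\gamma_i\in H^0(S,\shO(\Gamma_i))$ be an equation of $\Gamma_i$, and put $\Gamma=\sum\Gamma_i$ and $\gamma=\prod\gamma_i$. Let $H=aH_0$, with $a$ so large that the linear systems
\[ |H|,\qquad |H-\Gamma|,\qquad |H-\Gamma+\Gamma_i|\quad(1\leq i\leq k) \]
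are base point free and cut out linear series of dimension at least $3$ on every irreducible curve of $S$. This holds as soon as each of these divisors is the sum of a base point free divisor and three times a very ample one. The number $h=H.\Gamma_i$ is positive and independent of $i$.

Choose a line $\ell\subset\PP^3$ and distinct points $x_1,\dots,x_k\in\ell$. The curves
\[ C_i=\Gamma_i\times\{x_i\}\subset S\times\PP^3 \]
are pairwise disjoint. Let $U\subset H^0(S,H)\otimes H^0(\PP^3,\shO(1))$ be spanned by the following sections, where $\lambda$ denotes a linear form:
\begin{itemize}
\item[(a)] $w\lambda$, with $w\in H^0(H)$ and $\lambda|_\ell=0$;
\item[(b)] $\gamma w\lambda$, with $w\in H^0(H-\Gamma)$ and $\lambda$ arbitrary;
\item[(c)] $(\gamma/\gamma_i)w\lambda$, with $w\in H^0(H-\Gamma+\Gamma_i)$ and $\lambda(x_i)=0$, for $1\leq i\leq k$.
\end{itemize}
All of these vanish on $C=\bigcup C_i$. We choose a general $f\in U$, then a general $g\in U$, and set
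\[ Z=\{f=g=0\}\subset S\times\PP^3. \]
We write $\xi$ for the pullback of the hyperplane class of $\PP^3$ to $Z$. Divisors on $S$ and their pullbacks to $Z$ are denoted by the same letter.
\end{construction}

\begin{proposition}\label{prop:Z}
The scheme $Z$ has the following properties:
\begin{itemize}
\item[(i)] The projection $Z\to S$ is a $\PP^1$-bundle, and
\[ H^*(Z,\QQ)\cong H^*(S,\QQ)[\eta]/(\eta^2+2H_0^2) \]
with $\eta$ of type $(1,1)$. In particular, this ring does not depend on $k$.
\item[(ii)] The $C_i$ are the only irreducible curves contracted by $Z\to\PP^3$.
\item[(iii)] The normal bundle of $C_i$ in $Z$ is $\shO(-h)\oplus\shO(-h-1)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Evaluation at $s\in S$ maps $U$ to the space of linear forms on $\PP^3$. The image has dimension $4$ if $s\notin\Gamma$, by (b). It has dimension at least $3$ if $s$ lies on exactly one $\Gamma_i$, by (c), and at least $2$ at the finitely many remaining points, by (a). Linearly dependent pairs of vectors in a space of dimension $r$ have codimension $r-1$. In each of the three cases this exceeds the dimension of the locus of points $s$ in question. Hence $f(s,\cdot)$ and $g(s,\cdot)$ are linearly independent for all $s$. So $Z$ is the bundle of rank $1$ quotients of the vector bundle $\shE$ defined by
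\[ 0\to\shO_S(-H)^{2}\to\shO_S^{4}\to\shE\to0. \]
We have $c_1(\shE)=2H$ and $c_2(\shE)=3H^2$. Thus $H^*(Z,\QQ)$ is generated over $H^*(S,\QQ)$ by $\xi$, with the relation $\xi^2-2H\xi+3H^2=0$. Now put $\eta=(\xi-H)/a$.

(ii) Let $\Delta\subset S$ be an irreducible curve and $x\in\PP^3$, and suppose that $\Delta\times\{x\}$ is none of the $C_i$. Then vanishing on $\Delta\times\{x\}$ imposes at least $4$ linear conditions on $U$. Indeed, if $\Delta\not\subset\Gamma$ we use the sections (b), and if $\Delta=\Gamma_i$ and $x\neq x_i$ we use the sections (c), in both cases with $\lambda(x)\neq0$. In particular, a general $f$ vanishes on no surface $S\times\{x\}$. For such an $f$ the irreducible curves $\Delta\times\{x\}\subset\{f=0\}$ are the components of the fibres of $\{f=0\}\to\PP^3$. They are parametrised by finitely many varieties of dimension at most $3$. So a general $g$ vanishes on none of them except the $C_i$.

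(iii) Choose coordinates $\lambda_0,\dots,\lambda_3$ on $\PP^3$ with $x_i=(1:0:0:0)$ and $\ell=\{\lambda_2=\lambda_3=0\}$. The normal bundle of $C_i$ in $S\times\PP^3$ is $\shO(-1)\oplus\shO^3$, the trivial summands corresponding to $\lambda_1,\lambda_2,\lambda_3$. The bundle $N_{C_i/Z}$ is the kernel of
\begin{equation}\label{eq:diff}
(df,dg)\colon\shO(-1)\oplus\shO^3\to\shO(h)^2.
\end{equation}
It is an open condition on $(f,g)\in U\times U$ that this map is surjective and that its kernel $N$ satisfies $H^0(N(h-1))=0$. As $N$ then has rank $2$ and degree $-2h-1$, this condition says that $N\cong\shO(-h)\oplus\shO(-h-1)$. It therefore suffices to find one pair which satisfies it. Consider
\[ f=\gamma w_0\lambda_0+w_2\lambda_2,\qquad g=(\gamma/\gamma_i)w_1\lambda_1+w_3\lambda_3 \]
with general sections $w_j$. The matrix of (\ref{eq:diff}) is then
\[ \begin{pmatrix} a_0&0&a_2&0\\ 0&a_1&0&a_3\end{pmatrix}, \]
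where $a_0,a_1\neq0$ and $a_2,a_3$ are the restrictions of $w_2,w_3$ to $\Gamma_i$. Since $|H|$ is base point free, $a_2$ has no common zero with $a_0$, and $a_3$ has none with $a_1$. So the map is the direct sum of surjections $\shO(-1)\oplus\shO\to\shO(h)$ and $\shO^2\to\shO(h)$, whose kernels are $\shO(-h-1)$ and $\shO(-h)$.
\end{proof}

Let $\shI$ be the ideal sheaf of $C$ in $Z$. By (iii) we have
\begin{equation}\label{eq:conormal}
\shI/\shI^2|_{C_i}\cong\shO(h)\oplus\shO(h+1)\qquad\text{and}\qquad K_Z.C_i=2h-1.
\end{equation}

\begin{lemma}\label{lem:lift}
Let $\shL$ be a line bundle on $Z$ with $\shL.C_i\geq-h-1$ for all $i$. For $m\gg0$ the bundle $\shL(m\xi)$ is generated by global sections outside $C$, and the restriction map
\[ H^0(Z,\shL(m\xi))\to H^0(Z,\shL(m\xi)\otimes\shO_Z/\shI^2) \]
is surjective.
\end{lemma}

\begin{proof}
Let $Z\xrightarrow{\nu}Z_0\to\PP^3$ be the Stein factorisation. By Proposition \ref{prop:Z}(ii) the morphism $\nu$ is birational, contracts each $C_i$ to a point, and is an isomorphism outside $C$. The class $\xi$ is the pullback of an ample class on $Z_0$. Serre's theorem, applied to $\nu_*\shL$, gives the first claim.

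For $r\geq2$ the restriction of $\shL\otimes\shI^r/\shI^{r+1}$ to $C_i$ is a sum of line bundles of degree at least $2h-h-1\geq0$, so its $H^1$ vanishes. By the theorem on formal functions, $R^1\nu_*(\shL\otimes\shI^2)=0$. The Leray spectral sequence and Serre vanishing on $Z_0$ now give $H^1(Z,\shL(m\xi)\otimes\shI^2)=0$ for $m\gg0$.
\end{proof}

\subsection{Cyclic covers and flops}
The curves $C_i$ are $K_Z$-positive. We shall make them $K$-trivial by extracting roots of two divisors which contain them.

\begin{proposition}\label{prop:Y}
There is a smooth projective threefold $Y$ with an action of a finite cyclic group $G$ and quotient map $q\colon Y\to Y/G=Z$ such that
\begin{itemize}
\item[(i)] the reduced preimage $\widetilde C_i$ of $C_i$ maps isomorphically to $C_i$ and has normal bundle $\shO(-1)^2$;
\item[(ii)] $K_Y$ is base point free and big, and the $\widetilde C_i$ are the only irreducible curves on which it has degree $0$.
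\end{itemize}
\end{proposition}

\begin{proof}
Put $M=K_S+m\xi$ with $m\gg0$, so that $M.C_i=-1$. Let
\[ s_1\in H^0(Z,hM),\qquad s_2\in H^0(Z,(h+1)M) \]
be general sections, with zero divisors $D_1$ and $D_2$. Both sections vanish on $C$ for degree reasons. Their differentials along $C_i$ define a map
\[ (ds_1,ds_2)\colon\shO(h)\oplus\shO(h+1)\to\shI/\shI^2|_{C_i}. \]
By Lemma \ref{lem:lift}, applied to $hK_S$ and $(h+1)K_S$, every such map arises from some pair of sections. In view of (\ref{eq:conormal}) it is therefore an isomorphism for general $s_1,s_2$. So near $C$ the divisors $D_1$ and $D_2$ are smooth and meet transversally in $C$. Outside $C$ both linear systems are base point free, and $D_1$ and $D_2$ are smooth and transversal there by Bertini's theorem.

Let $Y$ be defined in the total space of $M\oplus M$ by
\[ t_1^{h}=s_1,\qquad t_2^{h+1}=s_2, \]
where $t_1,t_2$ are the tautological sections. Then $Y$ is smooth, and $q\colon Y\to Z$ is the quotient by the cyclic group $G=\mu_h\times\mu_{h+1}$. Every component of $Y$ surjects onto $Z$, and a point of $C$ has only one preimage, so $Y$ is connected. Near $\widetilde C_i$ the sections $t_1,t_2$ of $q^*M$ cut out $\widetilde C_i\cong C_i$ transversally. This proves (i).

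By adjunction,
\[ K_Y=q^*\bigl(K_Z+(2h-1)M\bigr)=q^*\bigl(R+(2h-1)m\xi\bigr),\qquad R=K_Z+(2h-1)K_S. \]
By (\ref{eq:conormal}) we have $R.C_i=0$ and $H^1(C,\shI/\shI^2)=0$. Hence for every $m_0$ a nowhere vanishing section of $R+m_0\xi$ on $C$ extends to the first infinitesimal neighbourhood of $C$. Lemma \ref{lem:lift} now shows that $R+m_0\xi$ is base point free for some $m_0>0$, which does not depend on $m$. We can assume $m>m_0$. Then $K_Y$ is the sum of a base point free divisor and a positive multiple of $q^*\xi$, and (ii) follows from Proposition \ref{prop:Z}(ii).
\end{proof}

\begin{corollary}\label{cor:flops}
The threefold $Y$ has $k+1$ distinct smooth marked minimal models $Y_0,\dots,Y_k$ on which $G$ acts regularly.
\end{corollary}

\begin{proof}
The morphism $Y\to Y_{\mathrm{can}}$ to the canonical model contracts precisely the $\widetilde C_i$, and their images are ordinary double points. Let $A$ be a divisor on $S$ with $A.\Gamma_i\neq0$ for all $i$. Then $q^*A.\widetilde C_i=A.\Gamma_i$. Let $Y_A$ be obtained from $Y$ by flopping those $\widetilde C_i$ for which this number is negative. That is, we blow them up and contract the other ruling of each exceptional divisor $\PP^1\times\PP^1$.

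The manifold $Y_A$ is a small resolution of $Y_{\mathrm{can}}$, and the strict transform of $q^*A$ is positive on all its exceptional curves. So $Y_A$ is projective and $K_{Y_A}$ is nef. The group $G$ preserves each $\widetilde C_i$ and hence acts on $Y_A$. The map $Y_A\dashrightarrow Y_{A'}$ flops the curves for which $A.\Gamma_i$ and $A'.\Gamma_i$ have opposite signs, so it is not an isomorphism if there is such a curve. Finally, the $k$ hyperplanes $\Gamma_i^\perp\subset\N^1(S)_\RR$ are distinct, so their complement has at least $k+1$ connected components.
\end{proof}

\section{Counting models of general type}\label{sec:gentype}

We can now prove Theorem \ref{thm:A}. Fix $n\geq7$ and let $F\to F_{\min}$ be as in Remark \ref{rem:higher}, with $\dim F=n-3$. Given $k$, take $Y$ and $G$ from Proposition \ref{prop:Y}, and let $F'$ and $F'_{\min}$ be the $G$-covers of Corollary \ref{cor:covers}. We define
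\[ X_k=(F'\times Y)/G, \]
where $G$ acts diagonally. This action is free, so $X_k$ is a smooth projective variety of dimension $n$. It is of general type because its \'etale cover $F'\times Y$ is.

\begin{proposition}\label{prop:cohX}
There is an isomorphism of graded rings and of Hodge structures
\[ H^*(X_k,\QQ)\cong H^*(F,\QQ)\otimes H^*(S,\QQ)[\eta]/(\eta^2+2H_0^2). \]
The right hand side does not depend on $k$.
\end{proposition}

\begin{proof}
Since $G$ acts trivially on $H^*(F',\QQ)=H^*(F,\QQ)$, we have
\[ H^*(X_k,\QQ)=\bigl(H^*(F',\QQ)\otimes H^*(Y,\QQ)\bigr)^G=H^*(F,\QQ)\otimes H^*(Y,\QQ)^G. \]
Now $H^*(Y,\QQ)^G=H^*(Z,\QQ)$, and we apply Proposition \ref{prop:Z}(i).
\end{proof}

\begin{proposition}\label{prop:manyX}
Let $b$ be the common second Betti number of the $X_k$. Then
\[ m(X_k)\geq 3^{-b^2}(k+1). \]
\end{proposition}

\begin{proof}
For each model $Y_j$ of Corollary \ref{cor:flops} put
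\[ X_{k,j}=(F'_{\min}\times Y_j)/G. \]
The product has terminal quotient singularities and nef canonical divisor, and $G$ acts freely on it. So $X_{k,j}$ has the same properties, and in particular it is $\QQ$-factorial. It is thus a minimal model of $X_k$, with a marking induced by $F'\to F'_{\min}$ and $Y\dashrightarrow Y_j$.

The projection $X_{k,j}\to F_{\min}$ is a bundle with fibre $Y_j$. On its fibres the birational map $X_{k,j}\dashrightarrow X_{k,j'}$ restricts to $Y_j\dashrightarrow Y_{j'}$, which is not an isomorphism for $j\neq j'$. We have found $k+1$ distinct marked minimal models, and Lemma \ref{lem:orbits} gives the claim.
\end{proof}

\section{Twisted fibre products}\label{sec:twists}

\subsection{The fibre product}
Let $B=\PP^1$ and $K=\CC(B)$. Let $W\to B$ be the elliptic $K3$ surface with Weierstrass equation $y^2=x^3+g_2x+g_3$, where $g_2$ and $g_3$ are general forms of degree $8$ and $12$. Its singular fibres are $24$ nodal cubics, and its $j$-function is not constant. The zeros of $j$ are the eight zeros of $g_2$. Since these are general points, the identity is the only automorphism of $B$ which preserves $j$.

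\begin{construction}
Let $V_0$ be the blow-up of $W\times_BW$ in the diagonal. We denote by $p_1,p_2\colon V_0\to W$ the two projections, and by $p_3$ the rational map $-p_1-p_2$ given by the group law on the fibres.
\end{construction}

\begin{lemma}\label{lem:V0}
The following holds:
\begin{itemize}
\item[(i)] $V_0$ is a small resolution of $W\times_BW$, and all fibres of $V_0\to B$ are irreducible.
\item[(ii)] The map $p_3$ is a morphism, and $(p_1,p_2,p_3)\colon V_0\to W\times_BW\times_BW$ is the normalisation of its image.
\item[(iii)] For each $i$ there is a curve $e_i$ in a fibre of $V_0\to B$ which is contracted by $p_j$ for $j\neq i$, but not by $p_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The singular points of $W\times_BW$ are the points $(z,z)$, where $z$ is the node of a fibre. There the local equation is $uv=u'v'$, and the diagonal is the plane $u=u'$, $v=v'$. Its blow-up is a small resolution with exceptional curve $\PP(T_zW)$. Elsewhere the diagonal is a Cartier divisor. The fibres of $W\times_BW\to B$ are irreducible and the resolution is small, which gives (i).

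The Weierstrass equation embeds $W$ in a $\PP^2$-bundle $\Pi$ over $B$, and $V_0$ is a closed subvariety of the blow-up of $\Pi\times_B\Pi$ in the diagonal. Hence a point of $V_0$ determines two points $z_1,z_2$ of a plane cubic together with a line through them. The equation of the cubic restricts to a non-zero form on this line, since the cubic is irreducible. This form vanishes on the divisor $z_1+z_2$, because this is a closed condition which holds on a dense subset of $V_0$. The residual zero defines a morphism $V_0\to W$ which extends $p_3$.

Along an exceptional curve $e_3$ the line runs through the pencil of lines through the node, so the residual point is not constant. Hence $(p_1,p_2,p_3)$ contracts no curve. It is thus finite and birational onto its image, which proves (ii). The image is the closure of the locus $z_1+z_2+z_3=0$ in the smooth fibres. So the symmetric group $S_3$ acts on $V_0$ and permutes the $p_i$. We obtain $e_1$ and $e_2$ as images of $e_3$.
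\end{proof}

\subsection{Twists}
Let $\shW$ be the sheaf of local holomorphic sections of $W\to B$. It is a sheaf of abelian groups which acts on $W$ by translations, and its Lie algebra is $\shO_B(-2)$. A class $\delta$ in the analytic Tate--Shafarevich group $\Sha=H^1(B,\shW)$ defines, by regluing, an elliptic surface $W_\delta\to B$. We recall the following facts from \cite{Kod} and \cite[Chapter 11, \S 5]{Huy}.
\begin{itemize}
\item[(T1)] The exponential map $\CC\cong H^1(B,\shO_B(-2))\to\Sha$ is surjective, and its kernel is a non-zero finitely generated group. In particular, $\Sha$ has elements of every prime order.
\item[(T2)] The surface $W_\delta$ is projective if and only if $\delta$ has finite order.
\item[(T3)] Passing to the generic fibre defines an injective homomorphism from the torsion subgroup of $\Sha$ to the Weil--Ch\^atelet group $H^1(K,W_K)$.
\end{itemize}

Consider the lattice
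\[ \Lambda=\{(x_1,x_2,x_3)\in\ZZ^3\mid x_1+x_2+x_3=0\}. \]
We regard the $x_i$ as linear forms on $\Lambda$. The tensor product of an abelian group with $\Lambda$ is the group of triples with sum $0$, and $\GL(\Lambda)\cong\GL_2(\ZZ)$ acts on it.

\begin{construction}
The sheaf $\shW\otimes\Lambda$ acts on $W\times_BW\times_BW$ and preserves the image of $V_0$. By Lemma \ref{lem:V0}(ii) it acts on $V_0$. For
\[ \alpha=(\alpha_1,\alpha_2,\alpha_3)\in\Sha\otimes\Lambda=H^1(B,\shW\otimes\Lambda) \]
let $\pi\colon V_\alpha\to B$ be obtained by regluing $V_0\to B$ with a cocycle which represents $\alpha$. The $p_i$ glue to maps $p_i\colon V_\alpha\to W_{\alpha_i}$. Locally over $B$ nothing has changed. In particular, the fibres of $\pi$ are irreducible and we still have the curves $e_i$.
\end{construction}

\begin{proposition}\label{prop:twist}
Let $\alpha$ have finite order. Then $V_\alpha$ is a smooth projective threefold which is deformation equivalent to $V_0$, and $K_{V_\alpha}=\pi^*\shO_B(2)$. In particular, $V_\alpha$ is a minimal model of Kodaira dimension $1$ with Iitaka fibration $\pi$.
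\end{proposition}

\begin{proof}
The manifold $V_\alpha$ is finite over $W_{\alpha_1}\times W_{\alpha_2}\times W_{\alpha_3}$, so it is projective by (T2). Let $\zeta$ be a cocycle which generates $H^1(B,\shO_B(-2))$. Regluing $V_0$ with $(\exp(t_i\zeta))_{i}$ for $t\in\CC\otimes\Lambda$ gives a smooth proper holomorphic family over $\CC\otimes\Lambda\cong\CC^2$. By (T1) it contains $V_\alpha$, and its fibre over $0$ is $V_0$.

Translations preserve invariant differentials, so the relative canonical bundle of $W_{\alpha_i}\to B$ is the pullback of $\shO_B(2)$. As $V_\alpha$ is a small resolution of $W_{\alpha_1}\times_BW_{\alpha_2}$, we get $K_{V_\alpha}=\pi^*\shO_B(-2+2+2)$.
\end{proof}

\subsection{Relative ample cones}
From now on all classes $\alpha$ have finite order. The generic fibre of $V_\alpha\to B$ is the torsor with class $\alpha$ under the abelian surface $J=W_K\otimes\Lambda$. Since $j$ is not constant, $W_K$ has no complex multiplication over $\overline K$. Hence the group automorphisms of $J$ are the elements of $\GL(\Lambda)$, and $\NS(J_{\overline K})_\QQ$ is the space of rational quadratic forms on $\Lambda$. The ample classes are the positive definite forms.

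Every divisor $D$ on $V_\alpha$ thus defines a quadratic form $q_D$. Let $L_i$ be the pullback under $p_i$ of an ample $\QQ$-divisor of fibre degree $1$ on $W_{\alpha_i}$. Then $q_{L_i}=x_i^2$. The forms $x_1^2,x_2^2,x_3^2$ are a basis of the space of quadratic forms. We set
\[ \mathcal C=\{c_1x_1^2+c_2x_2^2+c_3x_3^2\mid c_1,c_2,c_3\in\RR_{>0}\}. \]

\begin{proposition}\label{prop:ample}
Let $D$ be a $\QQ$-divisor on $V_\alpha$ with $q_D=\sum c_ix_i^2$. Then $D$ is numerically equivalent to $\sum c_iL_i$ over $B$. It is ample over $B$ if and only if $q_D\in\mathcal C$.
\end{proposition}

\begin{proof}
Put $D'=D-\sum c_iL_i$, so that $q_{D'}=0$. The generic fibre of $V_\alpha$ is the product of the generic fibres of $W_{\alpha_1}$ and $W_{\alpha_2}$, and $\Pic^0$ is compatible with products. Hence on the generic fibre a positive multiple of $D'$ is linearly equivalent to $p_1^*D_1+p_2^*D_2$, where $D_i$ is a divisor of fibre degree $0$ on $W_{\alpha_i}$. The fibres of $W_{\alpha_i}\to B$ and of $V_\alpha\to B$ are irreducible. So the $D_i$, as well as all vertical divisors on $V_\alpha$, are numerically trivial over $B$. This proves the first claim.

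If all $c_i$ are positive, then $\sum c_iL_i$ is ample, because $(p_1,p_2,p_3)$ is finite. Conversely, $D.e_i=c_i\,L_i.e_i$ and $L_i.e_i>0$, so ampleness over $B$ implies $c_i>0$.
\end{proof}

Let $\Theta=S_3\times\{\pm1\}\subset\GL(\Lambda)$, where $S_3$ permutes the coordinates. We need the classical reduction theory of binary forms in the following version.

\begin{lemma}\label{lem:reduction}
The translates of the closure of $\mathcal C$ under $\GL(\Lambda)$ cover the cone of positive definite forms. The stabiliser of $\mathcal C$ is $\Theta$.
\end{lemma}

\begin{proof}
Every positive definite form is equivalent to a reduced form $ax_1^2+2bx_1x_2+cx_2^2$ with $0\leq2b\leq a\leq c$, and this equals $(a-b)x_1^2+(c-b)x_2^2+bx_3^2$. An element of the stabiliser permutes the extremal rays of the closure of $\mathcal C$, so it permutes the primitive linear forms $x_i$ up to signs. The relation $x_1+x_2+x_3=0$ forces the three signs to agree.
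\end{proof}

\section{Counting models of threefolds}\label{sec:count}

Let $g\in\GL(\Lambda)$. The generic fibre of $V_{g\alpha}$ is obtained from that of $V_\alpha$ by changing the torsor structure by the automorphism $g$ of $J$. So there is a birational map
\[ \psi_g\colon V_\alpha\dashrightarrow V_{g\alpha} \]
over $B$ which is an isomorphism on generic fibres. It transforms $q_D$ into $q_D\circ g^{-1}$.

\begin{proposition}\label{prop:allmodels}
Up to isomorphism, the minimal models of $V_\alpha$ are the threefolds $V_{g\alpha}$ with $g\in\GL(\Lambda)$.
\end{proposition}

\begin{proof}
The $V_{g\alpha}$ are minimal models of $V_\alpha$ by Proposition \ref{prop:twist}. Let $V'$ be any marked minimal model. The canonical divisors of $V'$ and $V_\alpha$ have the same pullback to a common resolution, so the induced map $V'\to B$ is a morphism. The two generic fibres are birational minimal surfaces of Kodaira dimension $0$, so the marking identifies them.

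The map $D\mapsto q_D$ from $\N^1(V')_\RR=\N^1(V_\alpha)_\RR$ to the space of real quadratic forms is linear and surjective. Hence the image of the ample cone of $V'$ is a non-empty open set of positive definite forms. It is not contained in a countable union of hyperplanes, so by Lemma \ref{lem:reduction} it meets a translate of the open cone $\mathcal C$. We can therefore find an ample $\QQ$-divisor $D$ on $V'$ and an element $g$ with $q_D\circ g^{-1}\in\mathcal C$. By Proposition \ref{prop:ample} the strict transform of $D$ on $V_{g\alpha}$ is ample over $B$. It follows that $V'\cong V_{g\alpha}$.
\end{proof}

\begin{proposition}\label{prop:iso}
The threefolds $V_\alpha$ and $V_{\alpha'}$ are isomorphic if and only if $\alpha'\in\Theta\alpha$.
\end{proposition}

\begin{proof}
If $g\in\Theta$, then $\psi_g$ preserves ampleness over $B$ and hence is an isomorphism.

Conversely, let $\theta\colon V_\alpha\to V_{\alpha'}$ be an isomorphism. It respects the Iitaka fibrations, so it covers an automorphism $\theta_B$ of $B$ and identifies the relative nef cones. Write $p_i'$ and $L_i'$ for the maps and divisors on $V_{\alpha'}$. By Proposition \ref{prop:ample} the divisor $\theta^*L_1'$ is numerically equivalent over $B$ to a positive multiple of some $L_i$. Hence $p_1'\circ\theta$ and $p_i$ contract the same curves. Both are surjections with connected fibres onto smooth surfaces, so $\theta$ induces an isomorphism $W_{\alpha_i}\cong W_{\alpha_1'}$ which covers $\theta_B$. Thus $\theta_B$ preserves the $j$-function and must be the identity.

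It follows that $\theta$ restricts to a $K$-isomorphism of the generic fibres. For both of them $J$ is the identity component of the automorphism group scheme. So $\theta$ is equivariant with respect to a group automorphism $g\in\GL(\Lambda)$ of $J$. This gives $g\alpha=\alpha'$ in $H^1(K,J)$, and by (T3) also in $\Sha\otimes\Lambda$. Since $\theta$ preserves ampleness over $B$, the element $g$ stabilises $\mathcal C$. By Lemma \ref{lem:reduction} it lies in $\Theta$.
\end{proof}

We can now count the minimal models.

\begin{theorem}\label{thm:count}
The number $m(V_\alpha)$ equals the number of $\Theta$-orbits in $\GL(\Lambda)\alpha$. In particular, $m(V_0)=1$. If $\delta\in\Sha$ has prime order $p\geq5$ and $\alpha=(\delta,-\delta,0)$, then
\[ m(V_\alpha)=\frac{(p-1)(p+7)}{12}. \]
\end{theorem}

\begin{proof}
The first statement follows from Propositions \ref{prop:allmodels} and \ref{prop:iso}. The map $v\mapsto\delta\otimes v$ is an equivariant embedding of $\Lambda/p\Lambda$ into $\Sha\otimes\Lambda$. It identifies $\GL(\Lambda)\alpha$ with the set of the $p^2-1$ non-zero vectors of $\Lambda/p\Lambda$.

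The group $\Theta$ is the dihedral group of order $12$. Each of its six reflections fixes $p-1$ non-zero vectors. For its five non-trivial rotations $g$ we have $\det(1-g)\in\{1,3,4\}$, so these fix no non-zero vector when $p\geq5$. By Burnside's lemma the number of orbits is
\[ \frac{(p^2-1)+6(p-1)}{12}=\frac{(p-1)(p+7)}{12}. \qedhere \]
\end{proof}

By (T1) such a class $\delta$ exists for every $p$. Together with Proposition \ref{prop:twist} this proves Theorem \ref{thm:B}.

\end{document}
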